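\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A short proof of second-order signal-to-noise ratio aware minimaxity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Weng and Maleki expanded to second order the minimax risk of estimating a sparse Gaussian mean of bounded energy, in three regimes of signal-to-noise ratio (SNR). We give a short, self-contained proof of their result. The lower bounds in all three regimes are read off from one formula for a Bayes risk. The upper bounds at low and moderate SNR rest on the concavity of the squared bias, and the one at high SNR on a two-case inequality. The argument also proves more. A single expansion covers low and moderate SNR, it requires no bound on the individual coordinates, and an explicit estimator attains it. This closes the gap between the earlier upper and lower bounds at moderate SNR.
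\end{abstract}

\section{Introduction}

\subsection{Motivation}

\IEEEPARstart{T}{o} first order, the minimax risk of estimating a sparse vector in Gaussian noise is attained by soft and by hard thresholding \cite{DJHS,DJ,Jbook}. This fact says little about which estimator to use when the signal is weak. Guo, Weng and Maleki \cite{GWM} therefore added an energy constraint to the parameter space and computed a second term of the risk. That term favors linear shrinkage for weak signals, hard thresholding for strong signals, and a compromise in between. Their derivation is long and changes method from one regime to the next. Our purpose is to show that a few elementary inequalities suffice.

\subsection{SNR-aware minimaxity and its existing proof}

We observe
\begin{equation}\label{model}
y_i=\theta_i+\sigma z_i,\qquad i=1,\dots,n,
\end{equation}
where the $z_i$ are independent standard normal variables. For an integer $1\le k<n$ and for $\tau>0$, $A\ge1$, let
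\begin{align*}
\Theta(k,\tau)&=\{\theta\in\R^n:\ \|\theta\|_0\le k,\ \|\theta\|_2^2\le k\tau^2\},\\
\Theta^A(k,\tau)&=\{\theta\in\Theta(k,\tau):\ \|\theta\|_\infty\le A\tau\}.
\end{align*}
The minimax risk over a set $\Theta$, and the supremum risk of an estimator over $\Theta(k,\tau)$, are
\[
R(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E_\theta\|\hat\theta-\theta\|_2^2,
\qquad
\rho(\hat\theta)=\sup_{\theta\in\Theta(k,\tau)}\E_\theta\|\hat\theta-\theta\|_2^2 .
\]
The parameters $k,\tau,\sigma$ may depend on $n$. Put
\[
\epsilon=k/n,\qquad \mu=\tau/\sigma,\qquad \nu=\sqrt{2\log\epsilon^{-1}} .
\]
We always assume that $\epsilon\to0$ as $n\to\infty$. The regimes of \cite{GWM} are
\[
\text{(I)}\ \ \mu\to0;\qquad
\text{(II)}\ \ \mu\to\infty,\ \mu/\nu\to0;\qquad
\text{(III)}\ \ \mu/\nu\to\infty .
\]
The linear, elastic net and hard thresholding estimators apply the following maps to each coordinate:
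\[
\hat\eta_L(x,\lambda)=\frac{x}{1+\lambda},\qquad
\hat\eta_E(x,\lambda,\gamma)=\frac{\operatorname{sign}(x)(|x|-\lambda)_+}{1+\gamma},\qquad
\hat\eta_H(x,\lambda)=xI(|x|>\lambda).
\]
The main result of \cite{GWM} is stated there as four theorems, which we gather into one.

\begin{theorem}[{\cite[Theorems 3--6]{GWM}}]\label{thm:main}
Under model \eqref{model}, the following hold.
\begin{enumerate}
\item[(a)] In Regime (I), $R(\Theta(k,\tau))$ and $\rho(\hat\eta_L(\cdot,\lambda))$ with $\lambda=(\epsilon\mu^2)^{-1}$ are both of the form
\[
n\sigma^2\big(\epsilon\mu^2-(1+o(1))\epsilon^2\mu^4\big).
\]
\item[(b)] In Regime (II), with $\lambda=2\sigma\mu$ and $\gamma=(2\epsilon\mu^2e^{3\mu^2/2})^{-1}-1$,
\begin{align*}
R(\Theta(k,\tau))&\ge n\sigma^2\big(\epsilon\mu^2-(\tfrac12+o(1))\epsilon^2\mu^2e^{\mu^2}\big),\\
R(\Theta(k,\tau))\le\rho(\hat\eta_E(\cdot,\lambda,\gamma))&=n\sigma^2\big(\epsilon\mu^2-(\sqrt{2/\pi}+o(1))\epsilon^2\mu e^{\mu^2}\big).
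\end{align*}
\item[(c)] In Regime (II), for each constant $A>1$,
\[
R(\Theta^A(k,\tau))=n\sigma^2\big(\epsilon\mu^2-(\tfrac12+o(1))\epsilon^2\mu^2e^{\mu^2}\big).
\]
\item[(d)] In Regime (III), $R(\Theta(k,\tau))$ and $\rho(\hat\eta_H(\cdot,\sigma\nu))$ are both of the form
\[
n\sigma^2\big(\epsilon\nu^2-(2+o(1))\epsilon\nu\sqrt{2\log\nu}\big).
\]
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one, which involves more than a dozen lemmas. Its lower bounds come from three separate analyses of posterior probabilities. The upper bound in (c) uses the minimax theorem, a reduction to product priors and a series estimate valid for all bounded priors, and it does not produce an estimator. The upper bound in (d) locates the least favorable signal value through four arguments by contradiction. Moreover, the second-order terms of the two bounds in (b) differ by a factor of order $\mu$.

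\subsection{Our contributions and paper structure}

We prove every part of Theorem \ref{thm:main} from basic Gaussian integrals and Jensen's inequality. Three observations account for the shortening.
\begin{enumerate}
\item After a change of measure to pure noise, the Bayes risk of a spike prior involves a single ratio of sums. Dropping one term from the denominator gives the lower bounds in (a)--(c). Bounding the ratio by the largest likelihood ratio gives the one in (d).
\item If a shrinkage rule has a small slope that increases away from the origin, its squared bias is concave in $\theta_i^2$ and its variance at the nonzero coordinates is negligible. Its supremum risk is then determined by two scalar integrals. This gives the upper bounds in (b) and (c).
\item To bound the risk of hard thresholding, one need not find where it is largest.
\end{enumerate}
The second observation also shows that the lower bound in (b) is the true expansion. We do not revisit Propositions 1--7 of \cite{GWM}, which concern suboptimal estimators and play no role in Theorem \ref{thm:main}.

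Section \ref{sec:results} states our results and deduces Theorem \ref{thm:main} from them. Section \ref{sec:discuss} discusses the sources of the ideas, and Section \ref{sec:proofs} contains the proofs.

Throughout, $z$ is a standard normal variable with density $\phi$ and distribution function $\Phi$. We write $I(\cdot)$ for an indicator, $x_+=\max(x,0)$, $\|\theta\|_0$ for the number of nonzero coordinates, and $e_i$ for the standard basis vectors. The relation $a\sim b$ between sequences means $a/b\to1$.

\section{Second-order SNR-aware minimaxity}\label{sec:results}

\subsection{Results in Regimes (I) and (II)}

Let $T=2\mu+\sqrt\nu$, and define the estimator $\hat\eta_*$ by $[\hat\eta_*(y)]_i=\sigma\delta_*(y_i/\sigma)$, where
\begin{equation}\label{deltastar}
\delta_*(x)=\epsilon\mu^2e^{-\mu^2/2}\int_0^x\cosh\big(\mu\min(|u|,T)\big)\,du .
\end{equation}
Thus $\delta_*(x)=\epsilon\mu e^{-\mu^2/2}\sinh(\mu x)$ for $|x|\le T$, and $\delta_*$ follows its tangent lines outside this interval.

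\begin{theorem}\label{thm:low}
Suppose that $\epsilon\to0$ and $\limsup\mu/\nu<1/2$. Then $R(\Theta(k,\tau))$, $\rho(\hat\eta_*)$ and $R(\Theta^A(k,\tau))$, for any $A\ge1$, are all of the form
\[
n\sigma^2\big(\epsilon\mu^2-(1+o(1))\epsilon^2\mu^2\sinh(\mu^2)\big).
\]
\end{theorem}

The proof is in Section \ref{pf:low}.

\begin{remark}
Under the scalar prior with mass $1-\epsilon$ at zero and $\epsilon/2$ at each of $\pm\mu$, and with unit noise, the posterior mean is
\[
\frac{\epsilon\mu e^{-\mu^2/2}\sinh(\mu x)}{1-\epsilon+\epsilon e^{-\mu^2/2}\cosh(\mu x)}.
\]
The rule $\delta_*$ keeps only the numerator. Its linear continuation protects against signals that put most of their energy in a few coordinates, so no bound on $\|\theta\|_\infty$ is needed.
\end{remark}

The two estimators named in parts (a) and (b) are treated in the next proposition, proved in Section \ref{pf:prop}.

\begin{prop}\label{prop}
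With the tunings of Theorem \ref{thm:main}, we have $\rho(\hat\eta_L)=n\sigma^2\epsilon\mu^2/(1+\epsilon\mu^2)$ and, in Regime (II),
\[
\rho(\hat\eta_E)=n\sigma^2\big(\epsilon\mu^2-(\sqrt{2/\pi}+o(1))\epsilon^2\mu e^{\mu^2}\big).
\]
\end{prop}

Regimes (I) and (II) both have $\mu/\nu\to0$. In the first, $\sinh(\mu^2)\sim\mu^2$, and in the second, $\sinh(\mu^2)\sim e^{\mu^2}/2$. Hence Theorem \ref{thm:low} and Proposition \ref{prop} imply parts (a), (b) and (c) of Theorem \ref{thm:main}.

\subsection{Results in Regime (III)}

\begin{theorem}\label{thm:high}
Suppose that $\epsilon\to0$ and $\mu\ge\nu$ for all large $n$. Then $R(\Theta(k,\tau))$ and $\rho(\hat\eta_H(\cdot,\sigma\nu))$ are both of the form
\[
n\sigma^2\big(\epsilon\nu^2-(2+o(1))\epsilon\nu\sqrt{2\log\nu}\big).
\]
\end{theorem}

The proof is in Section \ref{pf:high}. The hypothesis holds in Regime (III), so part (d) of Theorem \ref{thm:main} follows.

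\section{Discussions}\label{sec:discuss}

\subsection{Summary}

The low and moderate SNR expansions of \cite{GWM} are the two ends of one formula, which also holds when $\mu$ is of constant order. The coordinate bound in Theorem \ref{thm:main}(c) is unnecessary, and $\hat\eta_*$ is minimax to second order throughout this range. Remark 1 of \cite{GWM} anticipated that the elastic net bound could be improved, and Theorem \ref{thm:low} confirms this.

\subsection{Related works}

The framework and the expansions in Theorem \ref{thm:main} are due to \cite{GWM}, and several of our ingredients come from that paper. The independent block prior is classical \cite[Chapter 8]{Jbook}. We use the symmetric version of \cite{GWM}, with the spike heights chosen there, and we change only its analysis. Our Lemma \ref{lem:shrink} is related to \cite[Lemma 6]{GWM}, which shows by differentiating the full risk that equal coordinates are least favorable for the elastic net. The two monotone factors in our proof appear there for soft thresholding. Setting the variance aside is what allows us to treat a whole class of rules at once.

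Second moments of $\cosh$ likelihood ratios, which we use at low and moderate SNR, are a standard tool in signal detection \cite{Baraud}. At high SNR we bound the Bayes estimator by the largest posterior probability and then threshold the likelihood ratio. The thresholding step is the Verd\'u--Han converse for multiple hypothesis testing \cite{VH}; see also \cite{VTGM}. We derive the needed case in one line.

Johnstone \cite{J94} obtained higher-order asymptotics for sparse means without an energy constraint. Ghosh, Guo, Weng and Maleki \cite{GGWM} carried the SNR-aware analysis over to linear regression, where their moderate SNR bounds also differ by a factor of order $\mu$ in the second term. We have not found Theorem \ref{thm:low} in the literature.

\subsection{Future research}

\begin{itemize}
\item Our theorems do not cover the range $\nu/2\le\mu<\nu$, and we do not claim that the constant $1/2$ is optimal.
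\item It would be interesting to know whether an analogue of $\hat\eta_*$ closes the gap in \cite{GGWM}.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{Scale invariance}
Dividing $y$, $\theta$ and the thresholds by $\sigma$ divides all risks by $\sigma^2$. We therefore take $\sigma=1$ and $\tau=\mu$, and we take $n$ large. For every $A\ge1$ and every estimator $\hat\theta$,
\begin{equation}\label{sandwich}
R(\Theta^1(k,\mu))\le R(\Theta^A(k,\mu))\le R(\Theta(k,\mu))\le\rho(\hat\theta).
\end{equation}
So each theorem needs only an upper bound on the last quantity and a matching lower bound on the first. We will use $n\epsilon=k$ and $\epsilon=e^{-\nu^2/2}$ freely.

\subsubsection{Gaussian integrals}
Completing the square gives, for $a\in\R$ and $f\ge0$,
\begin{equation}\label{tilt}
\E\big[e^{az-a^2/2}f(z)\big]=\E f(z+a).
\end{equation}
In particular, $S=e^{-a^2/2}\sinh(az)$ and $C=e^{-a^2/2}\cosh(az)$ satisfy
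\begin{equation}\label{moments}
\E S^2=\sinh(a^2),\qquad \E C=1,\qquad \E C^2=\cosh(a^2).
\end{equation}
We also use $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. Finally, for fixed $j\in\{0,1,2\}$ and $x\to\infty$, the substitution $z=x+u/x$ and dominated convergence give
\begin{equation}\label{tail}
J_j(x):=\E\big[(z-x)^jI(z>x)\big]=\frac{\phi(x)}{x^{j+1}}\int_0^\infty u^je^{-u-u^2/(2x^2)}\,du\sim\frac{j!\,\phi(x)}{x^{j+1}} .
\end{equation}

\subsubsection{The block prior}

\begin{lemma}\label{lem:block}
Let $m=\lfloor n/k\rfloor$ and $0<a\le\mu$. Put $X_i^\pm=e^{\pm az_i-a^2/2}$ for independent standard normal $z_1,\dots,z_m$. Then
\begin{equation}\label{Q}
R(\Theta^1(k,\mu))\ge ka^2(1-Q),\qquad\text{where}\quad
Q=\frac1{2m}\,\E\,\frac{\sum_{i=1}^m(X_i^+-X_i^-)^2}{\sum_{i=1}^m(X_i^++X_i^-)} .
\end{equation}
\end{lemma}

\begin{proof}
Take $k$ disjoint blocks of $m$ coordinates. Independently in each block, draw a vector $\xi$ uniformly from the $2m$ points $\pm ae_i$. Set any remaining coordinates to zero. This prior is supported on $\Theta^1(k,\mu)$, so its Bayes risk is a lower bound for the minimax risk. By independence, that Bayes risk is $k(a^2-\E\|\hat\xi\|_2^2)$, where $\hat\xi$ is the posterior mean in one block.

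Evaluated at the data of the block, $X_i^\pm$ is the likelihood ratio of $\pm ae_i$ against zero. Write $D=\sum_i(X_i^++X_i^-)$. Then the data have density $D/(2m)$ with respect to pure noise, and $\hat\xi_i=a(X_i^+-X_i^-)/D$. Multiplying $\|\hat\xi\|_2^2$ by this density and integrating gives $\E\|\hat\xi\|_2^2=a^2Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}\label{pf:low}

\subsubsection{Upper bound}

\begin{lemma}\label{lem:shrink}
Let $g:[0,\infty)\to[0,L]$ be nondecreasing, with $L\le1$, and apply $\delta(x)=\int_0^xg(|u|)\,du$ to each coordinate. With $V=\E\delta(z)^2$ and $H=\E\delta(\mu+z)$,
\[
\big|\rho(\delta)-(k\mu^2-2k\mu H+nV)\big|\le k(1+\mu^2)L^2 .
\]
\end{lemma}

\begin{proof}
Let $b(t)=t-\E\delta(t+z)$. This function is odd, and $b'(t)=1-\E g(|t+z|)\in[1-L,1]$. For $t,x\ge0$,
\[
\partial_t\PP(|t+z|>x)=\phi(x-t)-\phi(x+t)\ge0,
\]
so $|t+z|$ is stochastically increasing in $t\ge0$. Hence $b'$ is nonnegative and nonincreasing on $[0,\infty)$, and so is its average $b(t)/t$. The derivative of $u\mapsto b(\sqrt u)^2$ at $u=t^2$ is the product $b'(t)\cdot b(t)/t$. Therefore $b(\sqrt u)^2$ is nondecreasing and concave in $u\ge0$.

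Given $\theta\in\Theta(k,\mu)$, choose a set $K$ of exactly $k$ indices containing its support. The risk at $\theta$ is
\[
(n-k)V+\sum_{i\in K}b(\theta_i)^2+\sum_{i\in K}\Var\delta(\theta_i+z).
\]
By Jensen's inequality and monotonicity, the first sum is at most $kb(\mu)^2$, with equality when $\theta_i=\mu$ on $K$. Each variance is at most $\E(\delta(\theta_i+z)-\delta(\theta_i))^2\le L^2$. Thus
\[
0\le\rho(\delta)-(n-k)V-k(\mu-H)^2\le kL^2 .
\]
Since $0\le V\le L^2$ and $0\le H\le L\mu$, the claim follows.
\end{proof}

We apply the lemma to $\delta_*$, for which $g(u)=\epsilon\mu^2e^{-\mu^2/2}\cosh(\mu\min(u,T))$. We may take
\[
L=\epsilon\mu^2e^{3\mu^2/2+\mu\sqrt\nu},
\]
which tends to zero because $\mu\le\nu/2$. Since $|\delta_*(x)|\le\epsilon\mu e^{-\mu^2/2}|\sinh(\mu x)|$, \eqref{moments} gives
\[
V\le\epsilon^2\mu^2\sinh(\mu^2).
\]
Let $p=\PP(|z|\le\sqrt\nu)$, so that $p\to1$. For $0\le t\le\mu$, \eqref{tilt} gives
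\[
e^{-\mu^2/2}\,\E\big[e^{\pm\mu(t+z)}I(|t+z|\le T)\big]=e^{\pm\mu t}\,\PP(|t\pm\mu+z|\le T)\ge pe^{\pm\mu t}.
\]
Averaging over the two signs and integrating in $t$, we find
\[
H=\int_0^\mu\E g(|t+z|)\,dt\ge p\epsilon\mu^2\int_0^\mu\cosh(\mu t)\,dt=p\epsilon\mu\sinh(\mu^2).
\]
Lemma \ref{lem:shrink} now yields
\[
\rho(\hat\eta_*)\le k\mu^2-(2p-1)k\epsilon\mu^2\sinh(\mu^2)+k(1+\mu^2)L^2 .
\]
It remains to see that the last term is negligible. The inequality $e^{2x}\ge1+2x$ is equivalent, for $x>0$, to $x/\sinh x\le(1+2x)e^{-x}$. Hence
\[
\frac{(1+\mu^2)L^2}{\epsilon\mu^2\sinh(\mu^2)}\le(1+2\mu^2)^2\exp\Big(-\frac{\nu^2}2+2\mu^2+2\mu\sqrt\nu\Big),
\]
which tends to zero because $\limsup\mu/\nu<1/2$.

\subsubsection{Lower bound}
Take $a=\mu$ in Lemma \ref{lem:block}. Put $S_i=(X_i^+-X_i^-)/2$ and $C_i=(X_i^++X_i^-)/2$, which have the moments \eqref{moments}. Let $W$ be the average of $C_2,\dots,C_m$. We use exchangeability, and then drop $C_1$ from the denominator to make it independent of the numerator:
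\[
Q=\E\frac{S_1^2}{C_1+\dots+C_m}\le\frac{\sinh(\mu^2)}{m-1}\,\E\frac1W .
\]
Now $\E W=1$, $W\ge e^{-\mu^2/2}$ and $\Var W\le e^{\mu^2}/(m-1)$, so
\[
\E\frac1W=1+\E\frac{(W-1)^2}{W}\le1+\frac{e^{3\mu^2/2}}{m-1}.
\]
Since $1/(m-1)\sim\epsilon$ and $\epsilon e^{3\mu^2/2}\le e^{-\nu^2/8}\to0$, we obtain
\[
R(\Theta^1(k,\mu))\ge k\mu^2-(1+o(1))k\epsilon\mu^2\sinh(\mu^2).
\]
Together with the upper bound and \eqref{sandwich}, this proves Theorem \ref{thm:low}.\hfill$\square$

\subsection{Proof of Proposition \ref{prop}}\label{pf:prop}

The linear estimator is $cy$ with $c=\epsilon\mu^2/(1+\epsilon\mu^2)$. Its supremum risk is $(1-c)^2k\mu^2+nc^2=k\mu^2/(1+\epsilon\mu^2)$.

The elastic net is the case $g(u)=LI(u>2\mu)$ of Lemma \ref{lem:shrink}, with $L=2\epsilon\mu^2e^{3\mu^2/2}$. In Regime (II) we have $L=\epsilon^{1-o(1)}\to0$, and the error term $k(1+\mu^2)L^2=k\epsilon^{2-o(1)}$ is $o(k\epsilon)$. By \eqref{tail},
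\[
V=2L^2J_2(2\mu)\sim\sqrt{2/\pi}\,\epsilon^2\mu e^{\mu^2},\qquad
H=L\big(J_1(\mu)-J_1(3\mu)\big)\sim\sqrt{2/\pi}\,\epsilon e^{\mu^2}.
\]
Therefore $\rho(\hat\eta_E)=k\mu^2-(\sqrt{2/\pi}+o(1))k\epsilon\mu e^{\mu^2}$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:high}}\label{pf:high}

\subsubsection{Upper bound}
The scalar risk $r(t)=\E(\hat\eta_H(t+z,\nu)-t)^2$ is even in $t$. For $t\ge0$,
\[
r(t)=t^2\PP(|t+z|\le\nu)+\E\big[z^2I(|t+z|>\nu)\big]\le t^2\PP(t+z\le\nu)+1 .
\]
Define $q$ by $\Phi(-q)=(\log\nu)/\nu$. By \eqref{tail} with $j=0$, we have $q\sim\sqrt{2\log\nu}$.

If $0\le t\le\nu-q$, then $r(t)\le(\nu-q)^2+1$. If $t>\nu-q$, then the event $t+z\le\nu$ implies both $z\le q$ and $t\le\nu+|z|$. In that case
\[
r(t)\le\E\big[(\nu+|z|)^2I(z\le q)\big]+1\le\nu^2\Phi(q)+2\nu+2=\nu^2-\nu\log\nu+2\nu+2 .
\]
This is less than $(\nu-q)^2$ for large $n$, because $q=o(\log\nu)$. So $r(t)\le(\nu-q)^2+1$ for all $t$. Also $r(0)=2\nu\phi(\nu)+2\Phi(-\nu)\le\epsilon(\nu+2)$. At most $k$ coordinates are nonzero, so
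\[
\rho(\hat\eta_H(\cdot,\nu))\le nr(0)+k\sup_tr(t)\le k\big((\nu-q)^2+\nu+3\big)=k\big(\nu^2-(2+o(1))\nu\sqrt{2\log\nu}\big).
\]

\subsubsection{Lower bound}
Let $s=\sqrt{2\log\nu}$, and take $a=\nu-s\in(0,\mu]$ in Lemma \ref{lem:block}. Let $M$ be the largest of the $2m$ variables $X_i^\pm$. Since $(X_i^+-X_i^-)^2\le M(X_i^++X_i^-)$, the ratio in \eqref{Q} is at most $M$. Distinguishing whether some $|z_i|$ exceeds $\nu$, we have
\[
M\le e^{a\nu-a^2/2}+\sum_{i=1}^m\big(X_i^+I(z_i>\nu)+X_i^-I(z_i<-\nu)\big).
\]
By \eqref{tilt}, each of the $2m$ terms in the sum has mean $\Phi(a-\nu)=\Phi(-s)$. As $2m\ge n/k=e^{\nu^2/2}$,
\[
Q\le\frac{\E M}{2m}\le e^{a\nu-a^2/2-\nu^2/2}+\Phi(-s)=e^{-s^2/2}+\Phi(-s)\le\frac2\nu .
\]
Consequently
\[
R(\Theta^1(k,\mu))\ge k\big((\nu-s)^2-2\nu\big)=k\big(\nu^2-(2+o(1))\nu\sqrt{2\log\nu}\big).
\]
Together with the upper bound and \eqref{sandwich}, this proves Theorem \ref{thm:high}.\hfill$\square$

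\end{document}
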